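# Commuting Modalities and the Limits of Proof Search for Modal and Tense Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** General path axioms give rise to cut-free display and labeled calculi, but not always to decision procedures. We show that undecidability already arises from axioms that exchange one path of length two for another. First, the tense logic $\mathsf{Kt}+(\blacklozenge\Diamond p\to\Diamond\Diamond p)$ is undecidable. Second, so is the modal logic of three commuting relations, one of which is symmetric. We then settle the decision problem for all commutators of three or more logics of the modal cube. Such a commutator is decidable exactly when its components are among $\mathsf{K}$, $\mathsf{KD}$ and $\mathsf{KT}$, apart from at most one Euclidean component. With commuting past modalities, all of them are undecidable. The main tool is an encoding of tilings that stays within a fixed distance of the root and compares infinite rows without building a grid.

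## 1 Introduction

An analytic calculus is usually sought in the hope that proof search will decide the logic. For many modal and tense logics, finding the calculus is by now the easy part. Display calculi [2, 15] and labeled calculi [19] can be generated mechanically from large classes of axioms. These include the *general path axioms* $\Pi p\to\Sigma p$, where $\Pi$ and $\Sigma$ are strings of future and past diamonds. Ciabattoni, Lyon, Ramanayake and Tiu [6] related the two formalisms for such axioms, and Lyon [16] extended the correspondence to primitive tense logics.

In both formalisms an axiom becomes a structural rule that may be applied indefinitely. When $\Sigma$ is a single diamond, the rule can be traded for propagation rules, and [6] asks for which other logics structural rules can be replaced by rules better suited to proof search. This depends on a prior question: which of these logics are decidable?

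We study this question for axioms with two diamonds on each side. The best-known ones are the commutativity and Church–Rosser axioms of many-dimensional modal logic [8]. We use the following terminology.

- **Modal cube:** the fifteen extensions of $\mathsf K$ by some of the axioms $\mathsf{D,T,B,4,5}$.
- **Product:** the logic of Cartesian products of frames for given logics $L_1,\dots,L_n$.
- **Commutator:** the logic $[L_1,\dots,L_n]$ axiomatized by the $L_i$ together with the commutativity and Church–Rosser axioms.

Undecidable general path logics can be made to order by writing a rewriting system into the axioms [1, 7, 15]. For some natural families the answer is positive. In particular, Knudstorp [13] and Jiewertz [12] recently completed the proof that every logic $\mathsf K+(\Box^mp\to\Box^np)$ is decidable.

In dimension two, commutators of cube logics coincide with products [9] and have been studied extensively [8]. Gabelaia, Kurucz, Wolter and Zakharyaschev [10] proved $[\mathsf{K4},\mathsf{K4}]$ and its relatives undecidable. From dimension three on, products and commutators differ. Hirsch, Hodkinson and Kurucz [11] showed that every logic between the products $\mathsf K^3$ and $\mathsf{S5}^3$ is undecidable and not finitely axiomatizable. Commutators of cube logics therefore lie outside this interval. Indeed, $[\mathsf K,\mathsf K,\mathsf K]$ is decidable, because its models can be cut at the modal depth of a formula. Maddux [17] proved $[\mathsf{S5},\mathsf{S5},\mathsf{S5}]$ undecidable. We know of no earlier classification of the cases in between.

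We give the complete classification. Its least expected case is $[\mathsf K,\mathsf{KB},\mathsf K]$. No axiom of this logic shortens a path, so a formula controls only a neighborhood of fixed radius. The logic is nevertheless undecidable, even without the Church–Rosser axioms. The same method applies to the language of [6], where the single Scott–Lemmon axiom $\blacklozenge\Diamond p\to\Diamond\Diamond p$ suffices.

As in spy-point arguments [5], we keep all the cells of a tiling close to the root. Our axioms cannot close the squares of a grid there, and a cell may have many right neighbors. They can, however, move a path between two cells one step to the right, again and again. The resulting *ladder* compares some infinite row starting at the first cell with some row starting at the second. Applied to two right neighbors of the same cell, ladders show that all rows starting at a cell carry the same tiles. Further ladders then stack the rows.

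Section 2 introduces the logics, and Section 3 gives the ladder encoding in a general form. Section 4 applies it to tense logics. Section 5 classifies the commutators, and Section 6 discusses consequences. The table summarizes the results for $n\ge3$ components.

| Components | Commutator | Where |
|---|---|---|
| all among $\mathsf{K,KD,KT}$, except at most one Euclidean | decidable, finite model property | Lemma 5.7 |
| some among $\mathsf{KB,KDB,KTB}$ | undecidable | Theorems 5.4, 5.8 |
| two Euclidean | undecidable | Lemma 5.5 |
| some among $\mathsf{K4,KD4,S4}$ | undecidable | Lemma 5.6 |
| arbitrary, with commuting past modalities | undecidable | Corollary 5.9 |

## 2 General Path Logics and Commutators

A *signature* is a finite set of letters. Each letter $s$ has modalities $\langle s\rangle$ and $[s]$, interpreted by a relation $R_s$. For a word $w=s_1\cdots s_l$, we let $R_w$ be the composition of $R_{s_1},\dots,R_{s_l}$ from left to right, and $\langle w\rangle:=\langle s_1\rangle\cdots\langle s_l\rangle$. The general path axiom $\langle u\rangle p\to\langle v\rangle p$ is valid in a frame iff $R_u\subseteq R_v$. We write $\mathrm{Log}(\mathcal C)$ for the set of formulae valid in a class $\mathcal C$ of frames.

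The *tense signature* has letters $+$ and $-$, with $R_-=R_+^{-1}$, $\langle+\rangle=\Diamond$ and $\langle-\rangle=\blacklozenge$. Its minimal logic is $\mathsf{Kt}$.

We divide the modal cube into four groups:

- *basic:* $\mathsf{K,KD,KT}$;
- *symmetric:* $\mathsf{KB,KDB,KTB}$;
- *transitive:* $\mathsf{K4,KD4,S4}$;
- *Euclidean:* $\mathsf{K5,KD5,K45,KD45,KB5,S5}$.

All fifteen logics are contained in $\mathsf{S5}$, and the first six are contained in $\mathsf{KTB}$.

**Definition 2.1 (Commutator).** The logic $[L_1,\dots,L_n]$ has the axioms of $L_i$ for the letter $i$ and, for all $i\ne j$,
$$\langle i\rangle\langle j\rangle p\to\langle j\rangle\langle i\rangle p,\qquad \langle i\rangle[j]p\to[j]\langle i\rangle p .$$
In its frames $R_{ij}=R_{ji}$, and the *Church–Rosser property* holds: if $xR_iy$ and $xR_jz$, then $yR_jw$ and $zR_iw$ for some $w$. The *tense commutator* also has a past modality for each $i$, governed by the axioms of $\mathsf{Kt}$, and requires any two diamonds with different indices to commute.

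With three components we use the letters $a,b,c$, in this order. All the axioms above are Sahlqvist formulae, so the logics they axiomatize are complete for their frames [4].

A *tiling system* $\mathcal T$ is a finite set $T$ with relations $H,V\subseteq T^2$. A *tiling* is a map $\tau:\mathbb Z^2\to T$ such that $H(\tau(g),\tau(g+(1,0)))$ and $V(\tau(g),\tau(g+(0,1)))$ for all $g$. It is undecidable whether a tiling exists [3]. By compactness, one exists as soon as arbitrarily large squares can be tiled.

## 3 Ladders and Nets

We first describe the intended model in outline, independently of any logic. Put
$$\delta_0=\delta_1=(1,0),\qquad \delta_2=(1,1),\qquad d_{1e}=(0,e),\qquad d_{0e}=(-1,-e)\qquad(e\in\{0,1\}).$$

**Definition 3.1 (Skeleton).** The *skeleton* has a root $r$ and, for every $g\in\mathbb Z^2$, the vertices and directed *links* below.

| Kind | From | To | Range |
|---|---|---|---|
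| $A$ | $r$ | $x_g$ | |
| $B_k$ | $x_g$ | $y^k_g$ | $k\in\{0,1,2\}$ |
| $D_k$ | $x_{g-\delta_k}$ | $y^k_g$ | $k\in\{0,1,2\}$ |
| $E_{ke}$ | $y^k_g$ | $z^{ke}_g$ | $k,e\in\{0,1\}$ |
| $C_{ke}$ | $x_{g+d_{ke}}$ | $z^{ke}_g$ | $k,e\in\{0,1\}$ |

A link is determined by its kind and by any end other than $r$. The path $D_kB_k^{-1}$ is a step by $\delta_k$, and the path $B_kE_{ke}C_{ke}^{-1}$ is a rung of a ladder. Ladders with $e=0$ will test equality of rows, and those with $e=1$ will test vertical adjacency.

**Definition 3.2 (Face).** A *face* is a pair of paths in the skeleton with the same ends, called its *input* and *output*, of one of the following kinds. Here $\bar k=1-k$, and $2e$ is $0$ or $2$.
$$
\begin{array}{lrcl}
(\mathrm{Lift}_k)& A\,D_k&\Rightarrow& A\,B_k\\
(\mathrm{Rung}_{ke})& B_k\,E_{ke}\,C_{ke}^{-1}&\Rightarrow& C_{\bar ke}\,E_{\bar ke}^{-1}\,D_{\bar k}^{-1}\\
(\mathrm{Hub}_e)& B_{2e}\,D_{2e}^{-1}\,D_1\,E_{1e}&\Rightarrow& C_{1e}
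\end{array}
$$

Every path of a shape on the left is the input of exactly one face. This follows from $d_{0e}+d_{1e}=(-1,0)$ and $\delta_{2e}=\delta_1+d_{1e}$. The vertices around a face are distinct, except that the two ends of a $\mathrm{Rung}_{10}$ face coincide.

Now fix a class $\mathcal C$ of frames. We work with graphs whose edges carry letters. In the tense signature we identify $u\xrightarrow{+}v$ with $v\xrightarrow{-}u$. An edge whose letter is symmetric throughout $\mathcal C$ is undirected.

**Definition 3.3 (Flip).** Suppose $R_{s_0t_0}\subseteq R_{st}$ throughout $\mathcal C$. A *flip* takes edges $X\xrightarrow{s_0}Y_0\xrightarrow{t_0}Z$ and adds a new vertex $Y$ with edges $X\xrightarrow{s}Y\xrightarrow{t}Z$. We call $X$ and $Z$ its *corners* and $st$ its *word*.

**Definition 3.4 (Filling, Net).** Assign a nonempty word to each kind of link, and replace each link by a directed path spelling its word. A *filling* of a kind of face is a finite sequence of flips. It starts from the input, taken as a path with distinct vertices. It ends with a graph containing the output as a path with the same ends, all of whose other vertices are new. Vertices on neither path are *private*.

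A *net for* $\mathcal C$ is obtained by choosing a filling for each kind of face and gluing a copy of it into every face of that kind.

Fix a net $N$. The group $\mathbb Z^2$ acts on $N$ by translation, fixing $r$. The other vertices fall into finitely many orbits, each indexed by $\mathbb Z^2$, and the indices of adjacent vertices differ by a bounded amount. We can therefore choose $m$ with the following property, where a *shift* is a translation in $(m\mathbb Z)^2$:

> **(Sep)** Distinct vertices related by a shift are at undirected distance greater than $10$ in $N-r$.

The *sort* of a vertex is its orbit under shifts. There are finitely many sorts.

We use a propositional variable for each sort and for each tile of $\mathcal T$. In a formula, a vertex stands for the variable of its sort. For a link $\ell=X_0\xrightarrow{s_1}\cdots\xrightarrow{s_l}X_l$, put
$$\langle\ell\rangle\psi:=X_0\wedge\langle s_1\rangle(X_1\wedge\cdots\langle s_l\rangle(X_l\wedge\psi)\cdots),\qquad[\ell]\psi:=\neg\langle\ell\rangle\neg\psi .$$

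**Definition 3.5 (The Formula $\varphi_{\mathcal T}$).** Let $\theta$ be the conjunction of the following finitely many formulae, where $\alpha,\beta$ range over tiles.

1. At most one sort and exactly one tile is true.
2. $X\to[s](\langle t\rangle Z\to Y)$, for every flip of $N$, in the notation of Definition 3.3.
3. $X_0\to\langle\ell\rangle\top$, for every link $\ell$ of kind $D_k$ or $E_{ke}$ with first vertex $X_0$.
4. $\alpha\to[\ell]\alpha$, for $\ell$ of kind $B_k$, $E_{1e}$ or $C_{10}$.
5. $\alpha\to[\ell]\bigvee\{\beta:H(\alpha,\beta)\}$, for $\ell$ of kind $D_0$ or $D_1$.
6. $\alpha\to[\ell]\bigvee\{\beta:V(\beta,\alpha)\}$, for $\ell$ of kind $C_{11}$.

Let $\ell_0$ be an $A$-link, and let $\kappa$ be its length plus the largest number of vertices in a filling. Put
$$\varphi_{\mathcal T}:=\langle\ell_0\rangle\top\wedge\bigwedge_{|w|\le\kappa}[w]\theta .$$

### 3.1 From Models to Tilings

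Suppose $\varphi_{\mathcal T}$ holds at a point $\rho$ of a model on a frame in $\mathcal C$. A *copy* of a link is a path in the model with the same letters whose points satisfy the corresponding sorts. We write $u\xrightarrow{K}v$ if a copy of some link of kind $K$ leads from $u$ to $v$. A *cell* is a point $u$ with $\rho\xrightarrow{A}u$. At least one cell exists.

**Lemma 3.6.** *Suppose copies of links form the input of a kind of face, with $r$ (if present) at $\rho$ and all $x$-vertices at cells. Then copies of links form the output, with the same ends.*

*Proof.* Every vertex of a filling is reachable by a directed path from $r$ or from an $x$-vertex of the input. Hence $\theta$ holds at all the points considered below.

By (1), consecutive copies assign the same sort to their common point. A link is determined by its kind and an end other than $r$, so we can shift the links to form the input of a single face.

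We now extend the matching of this input along the filling, preserving letters and sorts. Suppose the vertices $X,Y_0,Z$ of the next flip are matched by $u,v_0,w$. Then $uR_{s_0t_0}w$, so $uR_sv$ and $vR_tw$ for some $v$. By (2), $v$ satisfies the sort of $Y$, and we match $Y$ with $v$. After the last flip the output is matched. ∎

Let $u,u'$ be cells. We call $u'$ a *$k$-successor* of $u$ if $u\xrightarrow{D_k}y\xleftarrow{B_k}u'$ for some $y$. We call $(u,u')$ a *$(k,e)$-rung* if $u\xrightarrow{B_k}y\xrightarrow{E_{ke}}z\xleftarrow{C_{ke}}u'$ for some $y,z$.

A *row* is an infinite sequence of cells in which each term after the first is a $0$-successor or a $1$-successor of the preceding one. By (3) and $(\mathrm{Lift}_k)$, every cell has $k$-successors for all $k$, and so starts a row. By (4) and (5), consecutive tiles of a row are related by $H$.

**Lemma 3.7.** *Let $v$ be a $1$-successor and $v'$ a $(2e)$-successor of the same cell. Then there are rows starting at $v$ and at $v'$ whose tiles are termwise equal if $e=0$, and termwise related by $V$ if $e=1$.*

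*Proof.* By (3), the point $y$ witnessing that $v$ is a $1$-successor starts a copy of an $E_{1e}$-link. So $(\mathrm{Hub}_e)$ shows that $(v,v')$ is a $(1,e)$-rung.

Let $(u,u')$ be any $(k,e)$-rung. By $(\mathrm{Rung}_{ke})$ there are $y,z$ with
$$u'\xrightarrow{D_{\bar k}}y\xrightarrow{E_{\bar ke}}z\xleftarrow{C_{\bar ke}}u .$$
By $(\mathrm{Lift}_{\bar k})$ there is a cell $u''$ with $u''\xrightarrow{B_{\bar k}}y$. Thus $u''$ is a $\bar k$-successor of $u'$, and $(u'',u)$ is a $(\bar k,e)$-rung.

Applying this twice turns a $(1,e)$-rung $(u,u')$ into a $(1,e)$-rung consisting of a $1$-successor of $u$ and a $0$-successor of $u'$. Iteration gives two rows whose corresponding terms form $(1,e)$-rungs. The claim about their tiles follows from (4) and (6). ∎

The lemma only produces *some* pair of rows. The next lemma shows that the choice does not matter.

**Lemma 3.8.** *All rows starting at the same cell carry the same sequence of tiles.*

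*Proof.* We show by induction on $n$, for all cells at once, that any two such rows agree on their first $n$ tiles.

**Base case.** For $n=1$ this is immediate.

**Inductive step.** Let the rows begin with $u,v$ and $u,v'$. Suppose first that $v$ is a $1$-successor and $v'$ a $0$-successor of $u$. Lemma 3.7 gives rows from $v$ and $v'$ with identical tiles. By the induction hypothesis at $v$ and at $v'$, the tails of the given rows agree with these on $n$ tiles. So the given rows agree on $n+1$ tiles. If $v$ and $v'$ are successors of the same kind, compare both rows with a row that begins with a successor of the other kind. ∎

**Lemma 3.9.** *If $\varphi_{\mathcal T}$ is satisfiable in $\mathcal C$, then $\mathcal T$ has a tiling.*

*Proof.* Let $\sigma(u)=(\sigma(u)_i)_{i\ge0}$ be the tile sequence of the rows starting at $u$. Choose cells $u_0,u_1,\dots$ such that $u_{j+1}$ is a $2$-successor of $u_j$. Lemmas 3.7 and 3.8 give $V(\sigma(u_j)_{i+1},\sigma(u_{j+1})_i)$ for all $i,j$. Placing $\sigma(u_j)_i$ at $(i+j,j)$ tiles an octant, which contains arbitrarily large squares. ∎

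### 3.2 From Tilings to Models

To satisfy $\varphi_{\mathcal T}$, we must extend $N$ to a frame without creating unintended instances of (2).

**Definition 3.10 (Faithful Frame).** A frame $F$ containing the vertices and edges of $N$ is *faithful* if the following hold.

- **(F1)** Consider a flip with corners $X,Z$, word $st$ and new vertex $Y$. If $X',Z'\in N$ have the sorts of $X,Z$, and $X'R_sw$ and $wR_tZ'$, then $w$ is a vertex of $N$ with the sort of $Y$.
- **(F2)** Every path in $F$ with the letters and sorts of a link not of kind $A$ is a shift of that link.

**Theorem 3.11.** *If $F$ is a faithful frame for a net for $\mathcal C$, then every logic $L$ with $\mathrm{Log}(\mathcal C)\subseteq L\subseteq\mathrm{Log}(F)$ is undecidable.*

*Proof.* Given a tiling $\tau$, make each sort true exactly at its vertices. Give $x_g,y^k_g,z^{ke}_g$ the tile $\tau(g)$, and give every other point an arbitrary tile. Then (1) and (3) hold everywhere, (2) holds by (F1), and (4)–(6) hold by (F2). So $\varphi_{\mathcal T}$ is true at $r$. Together with Lemma 3.9, this shows that $\neg\varphi_{\mathcal T}\in L$ iff $\mathcal T$ has no tiling. ∎

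## 4 From Nets to Undecidable Tense Logics

Let $\mathcal C$ be the class of frames for $\mathsf{Kt}+(\blacklozenge\Diamond p\to\Diamond\Diamond p)$. They satisfy $R_{-+}\subseteq R_{++}$ and, by taking converses, $R_{-+}\subseteq R_{--}$. We assign words as follows:
$$A,\,B_k\mapsto{-}{-}\qquad\qquad D_k,\,E_{ke}\mapsto{+}{+}\qquad\qquad C_{ke}\mapsto{-}^8 .$$
The inputs of Lift, Rung and Hub faces then spell ${-}^i{+}^{n-i}$, with $(i,n)=(2,4)$, $(2,12)$ and $(4,8)$ respectively. Each output spells ${-}^n$.

To fill a face we maintain a *current path* with positions $0,\dots,n$, initially the input. If it spells ${-}^j{+}^{n-j}$, a flip replaces its vertex at position $j$. The word ${-}{-}$ increases $j$ by one, and the word ${+}{+}$ decreases it by one. We flip in five sweeps, at the positions
$$i,\dots,n-1;\quad n-2,\dots,1;\quad 2,\dots,n-1;\quad n-2,\dots,1;\quad 2,\dots,n-1 .$$
Each flip uses the word that leads to the next listed position, and the last flip uses ${-}{-}$. The final current path is the output.

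Call the non-private vertices of a filling its *boundary*. We use three facts.

- **(a)** Every edge between boundary vertices lies on a link.
- **(b)** Every flip except the first and the last has a private corner.
- **(c)** Only two private vertices have more than one boundary neighbor: the one created by the first flip and the one replaced by the last. Their boundary neighbors are the corners of that flip.

For (a) and (b), note that the last $n-1$ flips create the inner output vertices from left to right, and each of these except the last has a private right corner. Every earlier flip except the first has the previously created vertex as a corner.

For (c), consider a private vertex created while a sweep passes through its position. On one side its only neighbor is the private vertex created just before it. On the other side it cannot meet both an input and an output vertex, since a full sweep lies between them. A private vertex created at a turning point is adjacent to an end of the path, and only the last such vertex has another boundary neighbor.

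**Lemma 4.1.** *For every flip with corners $X,Z$ and word $st$, its new vertex $Y$ is the only $w\in N$ with $X\xrightarrow{s}w\xrightarrow{t}Z$.*

*Proof.* The path through the replaced vertex $Y_0$ spells ${-}{+}$ in either direction, so $w\ne Y_0$.

Suppose that a corner is private. Then $w$ belongs to the same filling. So do both edges: by (a), an edge with no private end lies on a link, and one of its ends is an inner vertex of that link. If the flip is at position $j$, then $w$ has position $j$. The identification of positions $0$ and $12$ in $\mathrm{Rung}_{10}$ does not affect this.

Each vertex is on the current path during an interval of time. The intervals of $X,w,Z$ meet pairwise, so they have a common moment. Between two flips at $j$ there is a flip at $j-1$ or $j+1$. Hence only $Y_0$ and $Y$ ever lie between $X$ and $Z$ on the current path, and $w=Y$.

Otherwise the flip is the first or the last, by (b). If $w$ is not private, both edges lie on links. The subdivided skeleton has no $4$-cycle, so $w$ is the boundary vertex between $X$ and $Z$, which is $Y_0$ or $Y$.

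If $w$ is private, apply (c) to its own face. It is not the vertex replaced last, because $st\ne{-}{+}$. So $w$ is created by a first flip with corners $X$ and $Z$. These corners are inner vertices of two different links, and those two links determine the face. The corners of a last flip lie on a single link. Hence the flip creating $w$ is the given one. ∎

**Lemma 4.2.** *This net has a faithful reflexive frame in which $R_{++}=R_{+-}=R_{-+}=R_{--}$.*

*Proof.* Add a loop at every vertex of $N$, and repeat the following $\omega$ times. For all $u,v$ at undirected distance at most $2$ and every word $st$ for which $uR_{st}v$ fails, add a new reflexive point $w$ with $uR_sw$ and $wR_tv$. In the limit frame $F$, each $R_{st}$ is the relation of being at distance at most $2$.

No edge is ever added between existing points, and a new point has no older neighbors other than $u$ and $v$. By induction on the stages, vertices of $N$ at distance at most $2$ in $F$ are at distance at most $2$ in $N$. Condition (F2) follows from (Sep) by induction along the link.

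Let $X',Z',w$ be as in (F1). We claim that $(X',Z')$ is a shift of $(X,Z)$. This is clear if a corner is $r$. Otherwise, the corners are not both adjacent to $r$, since neighbors of $r$ occur only at position $1$ of Lift fillings. So $X'$ and $Z'$ are at distance at most $2$ in $N-r$, and (Sep) gives the claim.

We may thus assume $(X',Z')=(X,Z)$. The point $w$ is not an added one, since $XR_{st}Z$ held from the start. All links have even length, so $N$ is bipartite and $X,Z$ are not adjacent. Hence $w\notin\{X,Z\}$, and Lemma 4.1 gives $w=Y$. ∎

Let $G$ consist of all general path axioms $\Pi p\to\Sigma p$ with $|\Pi|\le|\Sigma|$, except the symmetry axioms $\Diamond p\to\blacklozenge p$ and $\blacklozenge p\to\Diamond p$.

**Theorem 4.3.** *Every tense logic between $\mathsf{Kt}+(\blacklozenge\Diamond p\to\Diamond\Diamond p)$ and $\mathsf{Kt}+G$ is undecidable.*

*Proof.* In the frame of Lemma 4.2, every word of length $l\ge2$ denotes the relation of being at distance at most $l$. The frame is also reflexive, so it validates $G$. Apply Theorem 3.11. ∎

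## 5 From Nets to the Classification of Commutators

### 5.1 A Symmetric Component

Let $\mathcal C$ be the class of frames with pairwise commuting relations $R_a,R_b,R_c$ in which $R_b$ is symmetric. We assign words as follows:
$$A\mapsto ca\qquad\quad B_k,\,D_k\mapsto b\qquad\quad E_{ke}\mapsto ac\qquad\quad C_{ke}\mapsto bbbac .$$

An *arc* $(U,V)$ is a path $U\xrightarrow{a}n\xrightarrow{c}V$ or $U\xrightarrow{c}n\xrightarrow{a}V$, of *type* $ac$ or $ca$ respectively. It has *tail* $U$, *midpoint* $n$ and *head* $V$. Vertices that are not midpoints are *main*. We fill the faces using three moves, in which the new vertices are printed in bold.

- **Push** an $ac$-arc along a $b$-edge $U'U$. Two flips add $U'\xrightarrow{a}\mathbf{n'}\xrightarrow{b}n$ and then $n'\xrightarrow{c}\mathbf{V'}\xrightarrow{b}V$. The result is an $ac$-arc $(U',V')$.
- **Pull** a $ca$-arc along a $b$-edge $VV'$. Two flips add $n\xrightarrow{b}\mathbf{n'}\xrightarrow{a}V'$ and then $U\xrightarrow{b}\mathbf{U'}\xrightarrow{c}n'$. The result is a $ca$-arc $(U',V')$.
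- **Turn** an arc. One flip adds an arc of the other type with the same ends.

The turn is where three relations are needed. It lets an arc reverse direction without retracing its steps.

**Lift.** The input is an arc $(r,x)$ and a $b$-edge $xy$. Pull the arc along $xy$ to get $(w,y)$, and turn it. Push the result along $rw$ to get $(r,x')$, and turn it. The output is this last arc and the edge $x'y$.

**Hub.** The input is a $b$-path $u_0u_1u_2u_3$ and an arc $(u_3,z)$. Three pushes give arcs $(u_2,h_2),(u_1,h_1),(u_0,h_0)$ and a $b$-path $h_0h_1h_2z$. Turn the last arc, and pull it along this path to get $(q_1,h_1),(q_2,h_2),(q_3,z)$. Turn the last of these. The output is the $b$-path $u_0q_1q_2q_3$ and the resulting arc $(q_3,z)$.

**Rung.** The input consists of a $b$-edge $xy$, a $b$-path $x'q_1q_2q_3$, and arcs $(y,z)$ and $(q_3,z)$.

1. Push $(y,z)$ to get $(x,h_0)$. Push $(q_3,z)$ three times to get $(q_2,h_1),(q_1,z'),(x',h_2)$. This creates a $b$-path $h_0\,z\,h_1\,z'\,h_2$.
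2. Turn $(x,h_0)$, and pull it three times to get $(q_1',z),(q_2',h_1),(q_3',z')$. Turn the last of these.
3. Turn $(x',h_2)$, pull it once to get $(y',z')$, and turn the result.

The output consists of the $b$-path $xq_1'q_2'q_3'$, the $b$-edge $x'y'$, and the $ac$-arcs $(q_3',z')$ and $(y',z')$.

In the resulting net $N$, each midpoint has exactly one $a$-edge and one $c$-edge, and there are no other edges with these letters. A $b$-edge joins two main vertices or two midpoints. A *class* is a connected component of the $a$-edges. It consists of one main vertex and some midpoints adjacent to it.

**Lemma 5.1.** *(i) A midpoint and its $b$-neighbors lie in pairwise different classes. (ii) An arc $(U,V)$ created by a turn is the only arc of its type from $U$ to $V$, and there is no arc from $V$ to $U$.*

*Proof.* (i) The midpoint of an $ac$-arc lies in the class of its tail, and its $b$-edges come from pushes. The midpoint of a $ca$-arc lies in the class of its head, and its $b$-edges come from pulls. Within a filling, consecutive pushes move the tail along a simple path, and consecutive pulls move the head along a simple path.

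The only arcs shared between fillings are those on links. These are created by turns, which add no $b$-edges. The arc of an $A$-link is pulled along $D_0,D_1,D_2$, to three different heads. The arc of a $C_{ke}$-link is pushed in just one face. The arc of an $E_{ke}$-link is pushed along $B_k$ and, if $k=1$, along $D_1$, to different tails.

(ii) Give level $0$ to $r$ and the vertices $w$, level $1$ to the $x$-, $y$- and $q$-vertices, and level $2$ to the $z$- and $h$-vertices. Every arc goes up one level, which proves the second claim.

If a turned arc has a private end, then its filling contains just one arc of each type between its ends. Every other turn creates the arc of a link. The only $ca$-arc into an $x$-vertex is that of its $A$-link. There are three $ac$-arcs into a $z$-vertex: those of its $E$-link and its $C$-link, and the arc $(q_1,z')$ of one Rung filling. Their tails are distinct. ∎

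Let $F_0$ be the frame on $N$ in which $R_a$ is the relation of being in the same class, and $R_b,R_c$ are the reflexive symmetric closures of the $b$- and $c$-edges.

**Lemma 5.2.** *For every flip with corners $X,Z$ and word $st$, its new vertex is the only $w$ in $F_0$ with $XR_sw$ and $wR_tZ$.*

*Proof.* For the first flip of a push or pull, $w$ lies in a prescribed class and is $R_b$-related to the midpoint $n$. Apply Lemma 5.1(i).

For the second flip, $w$ is $R_b$-related to a main vertex and so is main. It is also $R_c$-related to $n'$, which has just one $c$-neighbor.

For a turn, $w$ lies in the class of one main vertex and is $R_c$-related to another. So it is the midpoint of an arc between them. Apply Lemma 5.1(ii). ∎

**Lemma 5.3.** *This net has a faithful frame that validates $[\mathsf{S5},\mathsf{KTB},\mathsf{KTB}]$.*

*Proof.* Starting from $F_0$, repeat the following repairs $\omega$ times. Throughout, $R_a$ is kept an equivalence relation, and $R_b,R_c$ are kept reflexive and symmetric.

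- **(I)** If $\{s,t\}=\{b,c\}$ and $uR_{ts}v$ but not $uR_{st}v$, add a point $w$ in a new class, with $uR_sw$ and $wR_tv$.
- **(II)** If $s\in\{b,c\}$ and $uR_{as}v$ but not $uR_{sa}v$, add a point $w$ to the class of $v$, with $uR_sw$.

In the limit frame $F$ we have $R_{bc}=R_{cb}$ and $R_{as}\subseteq R_{sa}$. As all three relations are symmetric, they commute and have the Church–Rosser property.

Repairs do not change the relations between existing points. Two further invariants hold for vertices $u,v$ of $N$.

- If $uR_{bc}v$ or $uR_{cb}v$ holds in $F$, then one of these holds in $F_0$. Indeed, an added intermediate point must come from a repair (I) for this very pair.
- If the classes of $u$ and $v$ are joined by an $s$-edge in $F$, where $s\in\{b,c\}$, then they are so joined in $F_0$. Indeed, (I) adds edges only to a new class, and (II) only between classes that are already joined.

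Let $X',Z',w$ be as in (F1). We claim that $(X',Z')$ is a shift of $(X,Z)$. This is clear if a corner is $r$, so assume otherwise. By (Sep), it suffices to join $X'$ and $Z'$ by a path of length at most $5$ in $N-r$.

If $\{s,t\}=\{b,c\}$, the flip is the second of a push or pull, and the first invariant gives a path of length at most $2$. It avoids $r$, because the $b$- and $c$-neighbors of the corner $n'$ are midpoints and the newly created main vertex.

If $a\in\{s,t\}$, the second invariant gives a path of length at most $5$ within the classes of $X'$ and $Z'$. The main vertex of each of these classes is a corner, the tail of a pushed arc, or the head of a pulled arc. No arc with tail $r$ is pushed, so the path avoids $r$. This proves the claim.

We may thus assume $(X',Z')=(X,Z)$. Suppose $w$ is an added point. If $\{s,t\}=\{b,c\}$, it was added by (I) because $XR_{st}Z$ failed, but this relation holds in $N$. If $a\in\{s,t\}$, then $w$ lies in the class of one corner, so it was added by (II). The repair requires that the other corner had no neighbor with the relevant letter in this class, but $Y$ is such a neighbor. Hence $w\in N$, and Lemma 5.2 gives (F1).

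Finally, no vertex of a link other than an $A$-link lies in the class of $r$. Consecutive vertices of a path as in (F2) are therefore at distance at most $2$ in $N-r$. Now (Sep) gives (F2). ∎

Theorem 3.11 now yields the following.

**Theorem 5.4.** *The modal logic of three pairwise commuting relations $R_a,R_b,R_c$ with $R_b$ symmetric is undecidable. So is every extension of it contained in $[\mathsf{S5},\mathsf{KTB},\mathsf{KTB}]$.*

### 5.2 Two Euclidean Components

Here we use the third modality to mark a coordinate, an idea of Kontchakov, Kurucz and Zakharyaschev [14]. In a commutator frame the marked point lies only in a bisimilar copy of the structure, so we pass to a bisimulation quotient. The phrase "$p$ is constant along $s$" abbreviates $(p\to[s]p)\wedge(\neg p\to[s]\neg p)$.

**Lemma 5.5.** *Every logic between $[\mathsf{K5},\mathsf{K5},\mathsf K]$ and $[\mathsf{S5},\mathsf{S5},\mathsf{S5}]$ is undecidable.*

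*Proof.* Let $\mathcal T$ be a tiling system. For $s\in\{a,b\}$, let $\bar s$ be the other letter, and take variables $\alpha^s$ for $\alpha\in T$, as well as $\mathit{right}^s$, $\mathit{up}^s$ and $\mathit{mark}^s$. Let $\theta$ state the following for both values of $s$.

1. Exactly one $\alpha^s$ is true, and each $\alpha^s$ is constant along $\bar s$.
2. The variables $\alpha^s,\mathit{right}^s,\mathit{up}^s$ are constant along $c$.
3. $\mathit{right}^s\to\bigvee_{H(\alpha,\beta)}(\alpha^s\wedge\beta^{\bar s})$ and $\mathit{up}^s\to\bigvee_{V(\alpha,\beta)}(\alpha^s\wedge\beta^{\bar s})$.
4. $\langle\bar s\rangle\mathit{right}^s\wedge\langle\bar s\rangle\mathit{up}^s$.
5. $\mathit{right}^s\to\langle c\rangle\Big([s]\mathit{mark}^s\wedge[\bar s]\big(\mathit{up}^s\to\langle s\rangle(\mathit{right}^{\bar s}\wedge[\bar s](\mathit{mark}^s\to\mathit{up}^{\bar s}))\big)\Big)$.

We consider the formula $\langle ab\rangle[ab]\theta$.

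Given a tiling $\tau$, take the points $(g_a,g_b,g_c)\in(\mathbb Z^2)^3$, and let each letter change its own coordinate arbitrarily. This is a frame for $[\mathsf{S5},\mathsf{S5},\mathsf{S5}]$. Let $\alpha^s$ mean $\tau(g_s)=\alpha$. Let $\mathit{right}^s$, $\mathit{up}^s$ and $\mathit{mark}^s$ mean that $g_{\bar s}$ equals $g_s+(1,0)$, $g_s+(0,1)$ and $g_c$, respectively. Then $\theta$ holds everywhere; for (5), choose $g_c=g_{\bar s}$.

Conversely, suppose the formula is satisfied in a frame for $[\mathsf{K5},\mathsf{K5},\mathsf K]$, and let $\rho$ witness $\langle ab\rangle$. By commutativity, the set of points with both an $a$-predecessor and a $b$-predecessor contains $\rho$ and is closed under all three relations. On this set the Euclidean relations $R_a,R_b$ are equivalences. The formula $\theta$ holds on the $R_{ab}$-class $W_0$ of $\rho$.

Consider bisimilarity with respect to $R_a$, $R_b$ and the variables in (2). The restriction of $R_c$ to pairs starting in $W_0$ is a bisimulation: it preserves the variables by (2), satisfies the forth condition by Church–Rosser, and satisfies the back condition by commutativity.

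Pass to the set of bisimilarity classes that meet $W_0$. The induced relations $R_a,R_b$ are again equivalences. An *$s$-line* is an $R_{\bar s}$-class of this quotient, tagged with $s$. By (1), it carries a single tile. For an $s$-line $\lambda$ and an $\bar s$-line $\lambda'$, write $\lambda\to_h\lambda'$ if they share a point satisfying $\mathit{right}^s$. Define $\to_v$ likewise from $\mathit{up}^s$. Both relations are serial by (4) and respect the tiling constraints by (3).

Suppose $\lambda\to_h\lambda_1$ and $\lambda\to_v\lambda_2$, where $\lambda$ is an $s$-line. Represent the two shared points by $u_1,u_2\in W_0$ with $u_1R_{\bar s}u_2$. Let $u_1'$ witness (5) at $u_1$. It is bisimilar to $u_1$, so $u_1'R_{\bar s}u_2'$ for some $u_2'$ bisimilar to $u_2$. By (5), there is $w_2$ with $u_2'R_sw_2$ that satisfies
$$\mathit{right}^{\bar s}\wedge[\bar s](\mathit{mark}^s\to\mathit{up}^{\bar s}).$$
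By commutativity, $u_1'R_sw_1$ and $w_1R_{\bar s}w_2$ for some $w_1$. This point satisfies $\mathit{mark}^s$, and hence $\mathit{up}^{\bar s}$.

Both $w_1$ and $w_2$ are bisimilar to points of $W_0$. The $s$-line $\lambda_3$ through their classes satisfies $\lambda_1\to_v\lambda_3$ and $\lambda_2\to_h\lambda_3$. We can therefore choose lines along the two axes of $\mathbb N^2$ and complete the squares one by one. This tiles the quadrant. ∎

### 5.3 A Transitive Component

We use the following theorem of [10]. If $\mathcal C_1$ and $\mathcal C_2$ are classes of transitive frames, neither with a finite bound on depth, then the logic of the products $F_1\times F_2$ with $F_i\in\mathcal C_i$ is undecidable. We simulate the second factor by the letters $a$ and $c$.

**Lemma 5.6.** *For $Q\in\{\mathsf{K4},\mathsf{KD4},\mathsf{S4}\}$, every logic between $[\mathsf K,Q,\mathsf K]$ and $[\mathsf{S5},Q,\mathsf{S5}]$ is undecidable.*

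*Proof.* Let $\varphi$ be built with $\neg,\wedge,\Diamond_1,\Diamond_2$. By the quoted theorem, it is undecidable whether $\varphi$ is satisfiable in a product $P\times U$ of a $Q$-frame $P$ and a transitive frame $U$.

For $s\in\{a,c\}$, let $\bar s$ be the other letter. Take a variable $\mathit{edge}^s$ and a variable $\psi^s$ for each subformula $\psi$ of $\varphi$. Let $\theta$ state the following for both values of $s$ and all subformulae of the relevant shapes.

1. $(\neg\psi)^s\leftrightarrow\neg\psi^s$ and $(\psi\wedge\chi)^s\leftrightarrow\psi^s\wedge\chi^s$.
2. $\psi^s$ is constant along $\bar s$, and $\mathit{edge}^s$ is constant along $b$.
3. $(\Diamond_1\psi)^s\leftrightarrow\langle b\rangle\psi^s$.
4. $(\Diamond_2\psi)^s\to\langle\bar s\rangle(\mathit{edge}^s\wedge\psi^{\bar s})$.
5. $\mathit{edge}^s\wedge(\psi^{\bar s}\vee(\Diamond_2\psi)^{\bar s})\to(\Diamond_2\psi)^s$.

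Put $\varphi^*:=\langle a\rangle\varphi^a\wedge\bigwedge_{|w|\le3}[w]\theta$.

Suppose $\varphi$ is satisfied in $P\times U$. Take the points $(u_a,t,u_c)\in U\times P\times U$. Let $a$ and $c$ change their coordinates arbitrarily, and let $b$ follow $P$. This is a frame for $[\mathsf{S5},Q,\mathsf{S5}]$. Let $\psi^s$ mean that $\psi$ holds at $(t,u_s)$, and let $\mathit{edge}^s$ mean that $u_s$ sees $u_{\bar s}$ in $U$. Then $\varphi^*$ is satisfied.

Conversely, let $\varphi^*$ hold at $\rho$ in a frame for $[\mathsf K,Q,\mathsf K]$. Put $W_s=\{x:\rho R_sx\text{ or }\rho R_{bs}x\}$. This set is closed under $R_b$, and $\theta$ holds at its points and their $R_{\bar s}$-successors. We regard its points as tagged with $s$. For $x\in W_s$ and $y\in W_{\bar s}$, write $x\leadsto y$ if some $e$ satisfies $\mathit{edge}^s$, $xR_{\bar s}e$ and $yR_se$.

*Claim 1. If $x\leadsto y$, then any $R_b$-successor of either point can be paired with an $R_b$-successor of the other so that $\leadsto$ still holds.*

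Suppose $xR_bx'$. Church–Rosser gives $e'$ with $x'R_{\bar s}e'$ and $eR_be'$. Commutativity gives $y'$ with $yR_by'$ and $y'R_se'$. By (2), $e'$ satisfies $\mathit{edge}^s$. The other case is symmetric.

*Claim 2. If $x_0R_b\cdots R_bx_n$ in $W_s$ and $x_n$ satisfies $(\Diamond_2\psi)^s$, then there are $y_0R_b\cdots R_by_n$ such that $x_i\leadsto y_i$ for all $i$ and $y_n$ satisfies $\psi^{\bar s}$.*

Let $e_n$ witness (4) at $x_n$. Commutativity gives $e_{n-1},\dots,e_0$ with $x_iR_{\bar s}e_i$ and $e_iR_be_{i+1}$. By (2), all of them satisfy $\mathit{edge}^s$. Since $R_a$ and $R_c$ commute, some $y_0\in W_{\bar s}$ has $y_0R_se_0$. Commutativity now gives $y_1,\dots,y_n$ with $y_{i-1}R_by_i$ and $y_iR_se_i$. By (2), $y_n$ satisfies $\psi^{\bar s}$.

We finish with a step-by-step construction of a product model, as in [8, 9]. We build finite trees $P,U$ and a map $f$ on $P\times U$. Let $s(u)$ be $a$ at even depths of $U$ and $c$ at odd depths. We maintain that $f(t,u)\in W_{s(u)}$, that edges of $P$ are sent to $R_b$, and that edges of $U$ are sent to $\leadsto$. Initially both trees are single nodes, sent to a witness of $\langle a\rangle\varphi^a$.

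To witness $(\Diamond_1\psi)^{s(u)}$ at $f(t,u)$, add a child $t'$ of $t$. Choose $f(t',u)$ by (3), and extend along $U$ by Claim 1. If $Q=\mathsf{KD4}$, also give every $t$ a child in this way, using seriality.

To witness $(\Diamond_2\psi)^{s(u)}$ at $f(t,u)$, add a child $u'$ of $u$. Define $f(\cdot,u')$ on the branch from the root of $P$ to $t$ by Claim 2, and on the rest of $P$ by Claim 1.

Carry out these steps so that every requirement is eventually met. Equip the limit trees with their descendant relations, making that of $P$ reflexive if $Q=\mathsf{S4}$. Let a variable $p$ hold at $(t,u)$ iff $p^{s(u)}$ holds at $f(t,u)$. By induction, the same equivalence holds for every subformula. The required witnesses exist by construction. The converse for $\Diamond_1$ follows from (3) and the frame conditions on $R_b$. The converse for $\Diamond_2$ follows by applying (2) and (5) along a branch of $U$. Thus $\varphi$ holds at the pair of roots. ∎

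### 5.4 The Remaining Commutators

The positive case extends the familiar truncation at the modal depth (cf. [9]). We use the theorem of Nagle and Thomason [18] that $\mathsf{K5}$ is locally tabular: over finitely many variables, it has finitely many formulae up to equivalence.

**Lemma 5.7.** *A commutator of one or more basic logics and at most one Euclidean logic has the finite model property.*

*Proof.* Let $I$ be the set of basic letters and $b$ the Euclidean letter, if there is one. Let $\varphi$ be satisfied in a model $M$ of the commutator. The *depth* of a formula counts only modalities from $I$; let $k$ be the depth of $\varphi$.

Write $x\equiv_jy$ if $x$ and $y$ agree on all formulae of depth at most $j$ in the variables of $\varphi$. By local tabularity and induction on $j$, this relation has finitely many classes, each defined by such a formula. So $\equiv_j$ is a bisimulation for $R_b$. Also, if $x\equiv_{j+1}y$ and $xR_ix'$ with $i\in I$, then $yR_iy'$ for some $y'\equiv_jx'$.

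The finite model has the points $(v,[x])$, where $v\in\{0,\dots,k\}^I$ and $[x]$ is the class of $x$ under $\equiv_{\sum_iv_i}$. Let $e_i$ be the $i$-th unit vector. The edges are
$$
\begin{array}{ll}
(v,[x])\,R_b\,(v,[y])&\text{if }xR_by,\\
(v,[x])\,R_i\,(v-e_i,[y])&\text{if }xR_iy\text{ and }v_i>0,\\
(v,[x])\,R_i\,(v,[x])&\text{if }v_i=0 .
\end{array}
$$
An edge of the first two forms lifts to $M$ from any representative of its source. Commutativity and Church–Rosser for such edges are therefore inherited from $M$. A loop of the third form is also present at the other end of any edge with a different letter, since that edge preserves $v_i$. This covers the remaining instances.

For each $v$, the quotient map is a bounded morphism for $R_b$, so the axioms for $b$ hold. Seriality is inherited. For each $\mathsf{KT}$-letter we add all loops, which preserves commutativity and Church–Rosser.

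By induction, $(v,[x])$ and $x$ agree on all formulae of depth at most $\min_iv_i$ in the variables of $\varphi$. The loops added for $\mathsf{KT}$-letters cause no difficulty, because those relations are reflexive in $M$. Taking $v=(k,\dots,k)$ gives a point satisfying $\varphi$. ∎

Combining the four cases, we obtain the classification.

**Theorem 5.8.** *Let $n\ge3$ and let $L_1,\dots,L_n$ be logics of the modal cube. The following are equivalent.*

1. *$[L_1,\dots,L_n]$ is decidable.*
2. *$[L_1,\dots,L_n]$ has the finite model property.*
3. *Every $L_i$ is $\mathsf K$, $\mathsf{KD}$ or $\mathsf{KT}$, with the possible exception of one Euclidean component.*

*Proof.* Lemma 5.7 gives (3)⇒(2), and finite axiomatizability gives (2)⇒(1).

The commutator is conservative over the commutator of any three of its components, since the remaining letters can be interpreted by the identity relation. Suppose that (3) fails. If two components are Euclidean, apply Lemma 5.5. If some component is transitive, apply Lemma 5.6. Otherwise some component is symmetric, and all but at most one are contained in $\mathsf{KTB}$. Choose a symmetric component for $b$, another component contained in $\mathsf{KTB}$ for $c$, and any third component for $a$. Then Theorem 5.4 applies. ∎

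**Corollary 5.9.** *The tense commutator of any three or more logics of the modal cube is undecidable.*

*Proof.* As before, it suffices to treat three components. The frames used for satisfiability in Lemmas 5.5 and 5.6 are products, so their converse relations commute as required. Those reductions therefore cover the cases with two Euclidean components or a transitive one.

Otherwise, choose components contained in $\mathsf{KTB}$ for $b$ and $c$. In every frame for the tense commutator, $R_b\cup R_b^{-1}$ is symmetric and commutes with $R_a$ and $R_c$. Read $\langle b\rangle$ in $\varphi_{\mathcal T}$ as the disjunction of the future and past diamonds for $b$. Lemma 3.9 then applies. The frame of Lemma 5.3 validates the tense commutator, because all its relations are symmetric. ∎

## 6 Concluding Remarks

Our results limit how far the elimination of structural rules proposed in [6] can lead to decision procedures. In the display calculus $\mathsf{SKT}$ used there, the axiom $\blacklozenge\Diamond p\to\Diamond\Diamond p$ corresponds to the rule
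$$\frac{X,\circ\{\circ\{Y\}\}}{X,\bullet\{\circ\{Y\}\}}$$
which changes one symbol and preserves both the size and the depth of a sequent. By Theorem 4.3, adding this rule makes derivability undecidable, and adding rules for any further axioms of $G$ does not restore decidability. No choice of propagation rules can give these logics an effective terminating proof search. Likewise, every commutator in Theorem 5.8 has a cut-free labeled calculus by [19], but only those satisfying condition (3) can have a terminating one.

Decidability is not monotone in the strength of a component. Along the increasing chain
$$[\mathsf K,\mathsf K,\mathsf K]\subset[\mathsf K,\mathsf{KB},\mathsf K]\subset[\mathsf K,\mathsf{S5},\mathsf K]\subset[\mathsf{S5},\mathsf{S5},\mathsf K],$$
decidable and undecidable logics alternate.

Finally, we have not classified all general path extensions of $\mathsf{Kt}$. Theorem 3.11 gives a sufficient condition for undecidability, namely fillings of three shapes of face together with a faithful frame. It would be interesting to know which sets of length-preserving axioms meet this condition. Our argument in Section 4 uses past modalities, so it also does not settle the purely modal logic $\mathsf K+(\Diamond p\to\Box\Diamond\Diamond p)$.
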